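\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nb}{\overline N}

\begin{document}

\title{Matching Individual Riemann Zeros by Small Deformations of the
Sierra--Rodr\'iguez-Laguna Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues $E_n$ of the Sierra--Rodr\'iguez-Laguna Hamiltonian $x(p+\ell_p^2/p)$
follow the ordinates $\gamma_n$ of the Riemann zeros only on average. The smooth part of
$E_n-\gamma_n$ decays like $1/\ln n$, but the fluctuating part is typically larger by a
factor $\sqrt{\ln\ln n}$. We replace $\ell_p$ by a function $\ell(x)$ with
$\int^X(\ell-\ell_p)^2dx=O(X^\alpha)$. For every $\alpha>0$ we construct a smooth $\ell$
such that $E_n=\gamma_n$ exactly for a positive proportion of all $n$, and
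$E_n-\gamma_n=O(1/\ln n)$ in every moment. The threshold $\alpha=0$ is sharp. As
$\alpha\to0$, the smallest attainable mean-square error, in units of the mean spacing, is
asymptotic to $(2\pi^2)^{-1}\ln(1/\alpha)$. The Riemann Hypothesis is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert--P\'olya program asks for a self-adjoint operator whose eigenvalues are the
ordinates $0<\gamma_1\le\gamma_2\le\cdots$ of the nontrivial zeros of $\zeta(s)$. Berry
and Keating~\cite{BK} related the mean density of the zeros to the Hamiltonian $xp$.
Sierra and Rodr\'iguez-Laguna (SR)~\cite{SR} obtained a discrete spectrum of this density
from $x(p+\ell_p^2/p)$ on $x\ge\ell_x$. In units $\hbar=\ell_x=1$, $\ell_p=2\pi$, their
levels solve
\begin{equation}
\mathrm{Re}\big[e^{-i\theta/2}K_{1/2+iE/2}(2\pi)\big]=0,
\label{eq:SR}
\end{equation}
where $\theta$ labels the self-adjoint extension.

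Hwang, Jung, Kim and Park~\cite{HJKP} compared these levels with the zeros index by index.
They found $E_n-\gamma_n\simeq(\theta-\pi/4)/[1+W(n/e)]$, with $W$ the Lambert function,
up to a scatter caused by the term $S(t)$ of the zero-counting function. Their smooth term
is a fixed multiple of the mean spacing. The scatter is eventually larger, because the
mean square of $S$ grows like $(2\pi^2)^{-1}\ln\ln T$~\cite{Selberg}. Following
Ref.~\cite{BK2011}, they regard the absence of $S$ as a limitation of such models.

There have been several attempts to include the fluctuations. Wu and Sprung~\cite{WS}
fitted potentials numerically to finitely many zeros. Sierra~\cite{Sierra12} suggested
using $xp$ models with variable coefficients. He later used delta mirrors, with an
extension parameter tuned to each zero~\cite{Sierra14}. For the related Schr\"odinger
potential $e^{2u}/4$, perturbations of size $O(e^u)$ change the counting function by only
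$O(1)$~\cite{Lagarias,Rahm}. Laugesen~\cite{Laugesen} recently obtained all the zeros from
a Dirac operator that is not self-adjoint.

Here we ask how much the SR model must be changed before its levels follow the individual
zeros. We consider
\begin{equation}
\widehat H_\ell=x^{1/2}\big(\hat p+\ell(x)\,\hat p^{-1}\ell(x)\big)x^{1/2},\qquad x\ge1,
\label{eq:H}
\end{equation}
a quantization of $x(p+\ell(x)^2/p)$, with $\ell$ real and locally square integrable.

\section{Deformed spectra versus the zeta zeros}

Let $\mathcal C_\alpha$ be the class of models $(\ell,\theta)$ that have discrete spectrum
and satisfy
\begin{equation}
\int_1^X(\ell(x)-2\pi)^2dx=O(X^\alpha).
\label{eq:class}
\end{equation}
The root-mean-square deformation on $[1,X]$ is then $O(X^{(\alpha-1)/2})$, which tends to
zero if $\alpha<1$. Let $E_1<E_2<\cdots$ be the positive eigenvalues. The $\gamma_n$ are
counted with multiplicity, whether or not the zeros lie on the critical line. The error in
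units of the mean spacing is
\[
D_n=(E_n-\gamma_n)\frac{\ln\gamma_n}{2\pi}.
\]
We write $\langle\cdot\rangle_T$ for the average over the $n$ with $T<\gamma_n\le2T$.

\begin{theorem}\label{th:match}
Let $\alpha>0$ and $0<\delta_0<\alpha/(1+\alpha)$. There is a model in $\mathcal C_\alpha$,
with smooth $\ell$ and $\theta=0$, such that
\begin{enumerate}
\item[(a)] $E_n=\gamma_n$ on a set of $n$ of positive lower density;
\item[(b)] $|E_n-\gamma_n|\le e^{-\ln^2n}$ on a set of $n$ of lower density at least
$\delta_0$;
\item[(c)] $\limsup_{T\to\infty}\langle|D_n|^p\rangle_T<\infty$ for every $p>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:sharp}
As $\alpha\to0$,
\begin{equation}
\inf_{\mathcal C_\alpha}\ \limsup_{T\to\infty}\,\langle D_n^2\rangle_T
=\frac{1+o(1)}{2\pi^2}\,\ln\frac1\alpha .
\label{eq:law}
\end{equation}
If a model lies in $\mathcal C_\alpha$ for every $\alpha>0$, then $\{n:|D_n|\le K\}$ has
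density zero for every $K$.
\end{theorem}

The last statement covers the model of Ref.~\cite{HJKP}, for every $\theta$. For that
model each of (a), (b) and (c) fails.

Two facts about the zeros are needed. The first is the Riemann--von Mangoldt
formula~\cite{Titchmarsh},
\[
N(t)=\Nb(t)+\tfrac78+S(t)+O(1/t),\qquad
\Nb(t)=\frac t{2\pi}\ln\frac t{2\pi e},\qquad S(t)=O(\ln t).
\]
The second is the unconditional moment formula of Fujii~\cite{Fujii} and
Tsang~\cite[Theorem 4]{Tsang}. For a fixed integer $k\ge1$, for $T^{2/3}\le T'-T\le T$ and
for $0<h<1$,
\begin{equation}
\frac1{T'-T}\int_T^{T'}[S(t+h)-S(t)]^{2k}dt
=\frac{(2k)!}{(2\pi^2)^kk!}\lambda^k+O_k(\lambda^{k-1/2}),
\label{eq:FT}
\end{equation}
where $\lambda=\ln(2+h\ln T)$. Throughout, $\tau=2\pi/\ln T$ is the mean spacing near $T$.
The constant $C$ may change from line to line.

\section{Dirac form and large-$E$ asymptotics}

Put $u=\ln x$, $q(u)=x\ell(x)$ and $\phi=x^{1/2}\psi$. With $\hat p^{-1}=-i\int_x^\infty$,
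the equation $\widehat H_\ell\psi=z\psi$ becomes the Krein system $\phi'=iz\phi+q\chi$,
$\chi'=q\phi$. Here $\chi=-\int_u^\infty q\phi$ is understood as the square-integrable
primitive of $q\phi$. For $(a,b)=e^{-izu/2}(\phi,\chi)$ we get
\begin{equation}
a'=\tfrac{iz}2a+qb,\qquad b'=-\tfrac{iz}2b+qa,\qquad b(0)=e^{i\theta}a(0).
\label{eq:D}
\end{equation}
This is a self-adjoint Dirac problem on $u\ge0$, in the limit-point case at
infinity~\cite{LS}. We take it as the definition of the model; compare
Ref.~\cite{Sierra14}. When the spectrum is discrete, the corresponding functions $\phi$
form an orthogonal basis of $L^2(0,\infty)$, by Parseval's identity for Krein
systems~\cite{Denisov}.

Write $z=t+iy$. Every solution of the differential equations obeys
\begin{equation}
(|a|^2-|b|^2)'=-y\,(|a|^2+|b|^2).
\label{eq:flux}
\end{equation}
For $y>0$ let $f(u,z)$ be the ratio $b/a$ of the square-integrable solution. Then $|f|<1$
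and
\begin{equation}
f'=-izf+q(1-f^2).
\label{eq:ric}
\end{equation}
For real $z$, the flow of Eq.~\eqref{eq:ric} acts by automorphisms of the unit disc.

Take $\theta=0$, and let $Y(u,z)$ be the solution with $Y(0,z)=(1,1)$. The spectral measure
$\mu$ gives an eigenvalue $E$ the weight $\|Y(\cdot,E)\|^{-2}$. The Weyl function satisfies
\begin{equation}
F(z)\equiv\frac{1+f(0,z)}{1-f(0,z)},\qquad
\mathrm{Re}\,F(z)=4y\int\frac{d\mu(E)}{|E-z|^2},\qquad F(i\infty)=1 .
\label{eq:F}
\end{equation}

We use the following case of the Krein and Gelfand--Levitan inverse
theory~\cite{Denisov,Alpay,LS}. Let $q_1$ be smooth and real, with spectral measure
$\mu_1$. Let $\sigma$ be an even positive measure with all moments finite. Then
$\mu_1+\sigma$ is the spectral measure of a unique smooth real $q$. Moreover, $q|_{[0,U]}$
depends only on $\sigma$ and $q_1|_{[0,U]}$. (The Gelfand--Levitan kernel
$\int Y_1(u,E)Y_1(v,E)^*d\sigma(E)$ is smooth and nonnegative as an operator.)

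\subsection{The undeformed model}

For $q_0=2\pi e^u$, the square-integrable solution is
$\sqrt{q_0}\,\big(K_{1/2-iz/2}(q_0),-K_{1/2+iz/2}(q_0)\big)$, which gives
Eq.~\eqref{eq:SR}. Let $\nu=\frac12+\frac{iz}2$. The power series of $K_\nu$ shows that
\[
K_\nu(2\pi)=\tfrac12\Gamma(\nu)\pi^{-\nu}\big[1+O(t^{-1/2})\big],\qquad
|y|\le\tfrac12,\quad t\to\infty .
\]
By Stirling's formula and Cauchy's estimate, its phase $\Theta$ on the real axis satisfies
$\Theta=\pi\Nb+O(1)$ and $\Theta'\sim\frac12\ln t$. Since $f(0,t)=-e^{2i\Theta}$,
Eq.~\eqref{eq:F} gives the weights $1/(4\Theta')$.

Thus the spectrum $\Sigma_0$ for $\theta=0$ is symmetric and does not contain $0$. Its gaps
and weights near $t$ are of order $1/\ln t$. Its counting function on $(0,t]$ is
\begin{equation}
N_0(t)=\Nb(t)+O(1).
\label{eq:N0}
\end{equation}
For $\kappa>1$, the steeper potential $q_1(u)=\kappa q_0(\kappa u)$ has the sparser
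spectrum $\kappa\Sigma_0$. Its weights are those of $\Sigma_0$ multiplied by $\kappa$.

\section{Prescribed levels and the inverse problem}
\label{sec:inv}

We start from $q_1$ and insert the missing levels where we want them. The main point is
that once the total level count is that of $q_0$, the potential itself returns to $q_0$ in
mean square.

\begin{proposition}\label{pr:inv}
Let $\kappa>1$. Let $\Sigma\supset\kappa\Sigma_0$ be a symmetric discrete set with
$0\notin\Sigma$. Suppose that its counting function is $N_0(t)+O(\ln t)$, and that its gaps
near $t$ are at least $e^{-C\ln^2t}$ for large $t$. Then $\Sigma$ is the spectrum of a
model with smooth $\ell$ and $\theta=0$ that lies in $\mathcal C_\alpha$ for every
$\alpha>\kappa-1$.
\end{proposition}

Let $\sigma$ give each $E\in\Sigma\setminus\kappa\Sigma_0$ the weight $e^{-\ln^2(|E|+2)}$.
Let $q$ be the potential with spectral measure $\mu_1+\sigma$. Its spectrum is $\Sigma$, so
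only Eq.~\eqref{eq:class} needs proof. Fix any $\kappa'>\kappa$, let $U$ be large, and put
$R=e^{\kappa'U}$. Constants in this section do not depend on $U$.

\subsection{Bounds on the derivatives}

The first step adapts the trace-formula method of Ref.~\cite{GS}. Related bounds for
reflectionless Dirac operators appear in Refs.~\cite{Remling,RZ}.

\begin{lemma}\label{le:der}
For every $k\ge0$, we have $|q^{(k)}|\le C_kR^{k+1}$ on $[0,U+2]$.
\end{lemma}

\begin{proof}
For a smooth potential, Eq.~\eqref{eq:ric} has the formal solution
$\sum_{k\ge1}c_k(u)z^{-k}$ with
\begin{equation}
c_1=-iq,\qquad c_k'=-ic_{k+1}-q\sum_{j=1}^{k-1}c_jc_{k-j}.
\label{eq:ck}
\end{equation}
Let $f_m$ be its $m$-th partial sum. At $z=\pm iy$, the difference $e$ between a solution
bounded by $1$ and $f_m$ satisfies $e'=(\pm y+O(1))e+O(y^{-m})$ on compact intervals.
Integrating backward shows that the series is asymptotic to $f(u,iy)$ as $y\to\infty$.
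Integrating forward shows that, for $u>0$, it is also asymptotic to any such solution at
$z=-iy$.

Multiply $q_1$ by a fixed smooth cutoff, translated so that it equals $1$ for $u\le U+2$
and $0$ for $u\ge U+3$. For this truncated potential, $c_k=O(e^{k\kappa U})$. For real $t$
with $|t|\ge R$, we have $|f_m|\le\frac12$, and $f_m$ solves Eq.~\eqref{eq:ric} up to an
error $O(e^{(m+1)\kappa U}|t|^{-m})$. Both $f$ and $f_m$ vanish at $U+3$, and the flow
preserves hyperbolic distance. Hence, for large $m$,
\[
|f(0,t)-f_m(0,t)|\le CUe^{(m+1)\kappa U}|t|^{-m}\le C(R/|t|)^m .
\]
Note that $f_m(0,t)$ does not depend on $U$.

Now add $\sigma$ to the spectral measure of the truncated potential. The resulting
potential equals $q$ on $[0,U+2]$, and from here on $f$, $F$ and $c_k$ refer to it. By
Eq.~\eqref{eq:F}, the Weyl function has gained the term $-4i\int d\sigma(E)/(E-z)$. Expand
this term in powers of $1/z$. For almost every $|t|\ge R$ we obtain
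\begin{equation}
F(t)=1+\sum_{k=1}^me_kt^{-k}+O\big((R/|t|)^m\big)+t^{-m}r(t),\qquad
r(t)=-4i\int\frac{E^md\sigma(E)}{E-t},
\label{eq:Fexp}
\end{equation}
with $e_k$ independent of $U$. Taking square roots term by term shows that
$\int|r|^{1/2}(1+t^2)^{-1}dt<\infty$.

Let $G(z)$ be the polynomial of degree at most $m$ in $(z-iy_0)^{-1}$ whose expansion at
infinity begins with $1+\sum_{k\le m}e_kz^{-k}$. In the closed lower half-plane,
$G=1+O(1/y_0)$. Fix $y_0$ so that $|G-1|\le\frac12$ there. In that half-plane let $g(u,z)$
solve Eq.~\eqref{eq:ric} with $g(0,z)=(G-1)/(G+1)$. By Eq.~\eqref{eq:flux}, $|g|<1$ for all
$u\ge0$.

The pseudohyperbolic distance $\rho(t)=|f-g|/|1-f\bar g|$ does not depend on $u$. At $u=0$
it equals $|F-G|/|F+\overline G|\le\min(1,2|F-G|)$. Since $\min(1,s)\le s^{1/2}$,
Eq.~\eqref{eq:Fexp} gives
\begin{equation}
\int|t|^{k-1}\rho(t)\,dt\le CR^k,\qquad1\le k\le m/2-1 .
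\label{eq:rho}
\end{equation}

For $u>0$, $\omega\in\{1,i\}$ and $\mathrm{Im}\,z>0$, set
\[
\Psi(z)=\frac12\left[\frac{1+\omega f(u,z)}{1-\omega f(u,z)}
+\overline{\left(\frac{1+\omega g(u,\bar z)}{1-\omega g(u,\bar z)}\right)}\right].
\]
This function is analytic, has positive real part, and tends to $1$ at $i\infty$. On the
real axis $|\sin\arg\Psi|\le\rho$. Therefore
$\ln\Psi(z)=\pi^{-1}\int\arg\Psi(t)\,(t-z)^{-1}dt$. By Eq.~\eqref{eq:rho}, the coefficient
of $z^{-k}$ in the expansion of $\ln\Psi$ is $O(R^k)$, uniformly in $u$. The same then
holds for $\Psi$.

The coefficient for $\Psi$ is $2\,\mathrm{Re}(\omega c_k)$ plus products of lower $c_j$ and
$\bar c_j$ whose indices sum to $k$. Induction gives $c_k=O(R^k)$ for every $k$, as $m$ is
arbitrary. By Eq.~\eqref{eq:ck}, $q^{(k)}$ is a linear combination of products of the $c_j$
whose indices sum to $k+1$.
\end{proof}

Applying the lemma with a smaller $\kappa'$, we may also assume that $|q|,q_0\le R/4$ on
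$[0,U+2]$.

\subsection{Comparison of the solutions}

Next we pair a solution of one model with a solution of the other, as in Levinson's
contour method~\cite{Levinson}. A subscript $0$ refers to $q_0$.

\begin{lemma}\label{le:comp}
For $u\in[U,U+1]$ and $z_*\in\{0,iR\}$, we have
$\ln|Y(u,z_*)|=\ln|Y_0(u,z_*)|+O(U^3)$.
\end{lemma}

\begin{proof}
Let $\Lambda(z)$ stand for any bound of the form $\exp[C\ln^3(|z|+2)]$. Put
$B(z)=\prod_n(1-z^2/E_n^2)$ and $d(z)=\min(1,\mathrm{dist}(z,\Sigma))$. Define $B_0$ and
$d_0$ in the same way, and let $\Pi=B_0/B$. If $N_\Sigma$ is the counting function of
$\Sigma$, then
\[
\ln|\Pi(z)|=\int_0^\infty(N_\Sigma-N_0)(s)\,
\mathrm{Re}\Big(\frac1{s-z}+\frac1{s+z}-\frac2s\Big)ds .
\]
This is $O(\ln^2(|z|+2))$ for $|y|\ge1$. For $|y|\le1$ we have
\[
\frac{d(z)}{\Lambda(z)}\le\left|\frac{B(z)}{B(t+i)}\right|
=\prod_{E\in\Sigma}\frac{|z-E|}{|t+i-E|}\le d(z).
\]
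Indeed, every factor is at most $1$. The factors with $|E-t|\ge1$ have product at least
$(|t|+2)^{-C}$. There are $O(\ln(|t|+2))$ others, and the gap assumption bounds all but the
nearest from below. The same estimate holds for $B_0$.

Let $\psi_0(\cdot,z)$ be the square-integrable solution for $q_0$ whose Wronskian with
$Y_0$ is $1$. Equations~\eqref{eq:flux} and \eqref{eq:F} give
$\|\psi_0\|^2=4\int|E-z|^{-2}d\mu_0$, so $\|\psi_0\|\le C(1+|z|)/d_0(z)$. They also give
$I'\le-|y|I$ for $I(v)=\int_v^\infty|\psi_0|^2$. Altogether,
\begin{equation}
\|\Pi(z)\psi_0(\cdot,z)\|_{L^2(v,\infty)}\le e^{-v|y|/2}\Lambda(z)/d(z).
\label{eq:tail}
\end{equation}

Choose an entire $\Omega$ with $\Omega(0)=1$ and $|\Omega(z)|\le Ce^{|y|/4-|z|^{1/2}}$. An
example is $\prod_k\sin(\epsilon_kz)/(\epsilon_kz)$, where $\epsilon_k=ck^{-3/2}$ and $c$
is small. Consider the $L^2\otimes L^2$-valued function
\[
\mathcal F(z)=\Omega\Big(\frac{z-z_*}R\Big)\,\Pi(z)\;
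Y(\cdot,z)\big|_{[0,u]}\otimes\psi_0(\cdot,z)\big|_{[u+1/R,\infty)} .
\]
Its only singularities are simple poles on $\Sigma$. We have
$|Y(v,z)|\le\sqrt2\exp(v|y|/2+\int_0^v|q|)$. So by Eq.~\eqref{eq:tail}, $\mathcal F$ tends
to zero on a sequence of large circles on which $d(z)\ge c/\ln|z|$.

At $E\in\Sigma$, the lower bound on the weights gives $\|Y(\cdot,E)\|\le\Lambda(E)$. The
residue theorem therefore yields
\[
\|\mathcal F(z_*)\|\le\sum_{E\in\Sigma}\Lambda(E)e^{-|E/R|^{1/2}}\le e^{CU^3}.
\]
At $z=z_*$, the norm of a solution changes by a bounded factor over a distance $2/R$. Also
$|\Pi(z_*)|\ge e^{-CU^2}$. Hence $|Y(u,z_*)||\psi_0(u,z_*)|\le e^{CU^3}$. The Wronskian
gives $|Y_0||\psi_0|\ge1$, so $|Y|\le e^{CU^3}|Y_0|$. Every property used here holds for
both models, so their roles can be exchanged.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:inv}}

At $z=iR$, the solution $Y=(a,b)$ is real, $|a/b|\le1$, and
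$(a/b)'=-R\,a/b+q\,[1-(a/b)^2]$. Thus $|a/b|\le\frac12$ on $[1,U+2]$. Writing
$a/b=\tanh s$, we find
\begin{equation}
q=s'+\frac R2\sinh2s,\qquad\Big(\ln\frac b{\cosh s}\Big)'=\frac R2\cosh2s .
\label{eq:s}
\end{equation}
Define $s_0$ in the same way from $q_0$. Lemma~\ref{le:der} gives
$s^{(k)},s_0^{(k)}=O(R^k)$. From $s_0''=q_0'-Rs_0'\cosh2s_0$ we get $s_0'=O(1)$ on
$[U,U+1]$.

At $z=0$ we have $|Y|=\sqrt2\exp\int_0^uq$. Lemma~\ref{le:comp} and Eq.~\eqref{eq:s}
therefore show that
\[
I_1(u)=\frac R2\int_U^u(\cosh2s-\cosh2s_0),\qquad
I_2(u)=\frac R2\int_U^u(\sinh2s-\sinh2s_0)
\]
are both $O(U^3)$ on $[U,U+1]$. Put $w=s-s_0$. Then
\[
Rw^2\le\frac R2(\cosh2w-1)=I_1'\cosh2s_0-I_2'\sinh2s_0 .
\]
Integration by parts gives $\|w\|^2\le CU^3/R$, with the norm of $L^2(U,U+1)$.

By Eq.~\eqref{eq:s}, $\|q-q_0\|\le\|w'\|+CR\|w\|$. The interpolation inequality
$\|w'\|\le C_k(\|w\|^{1-1/k}\|w^{(k)}\|^{1/k}+\|w\|)$ then gives
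\[
\int_U^{U+1}(q-q_0)^2du\le C_kU^3R^{1+1/k}.
\]
The integral in Eq.~\eqref{eq:class} equals $\int_0^{\ln X}(q-q_0)^2e^{-u}du$. Since $k$
and $\kappa'>\kappa$ are arbitrary, the proposition follows. \qed

\section{Matching the Riemann--von Mangoldt formula}
\label{sec:RvM}

It remains to choose the added levels. Fix $1<\kappa<1+\alpha$. Put $\delta=1-1/\kappa$,
$N_1(t)=N_0(t/\kappa)$ and $A(t)=\Nb(t)-\Nb(t/\kappa)$. On $[T,2T]$ we have
$A'\sim\delta/\tau$.

Suppose we are given a target $\widetilde N=\Nb+\widetilde S+O(1)$ with
$\widetilde S=O(\ln t)$. For $t$ beyond a large constant $t_1$, set
\[
M(t)=\sup_{t_1\le s\le t}\big\lfloor\widetilde N(s)-N_1(s)\big\rfloor ,
\]
and set $M=0$ before $t_1$. We add levels at the jumps of $M$, with multiplicity. The total
count $N_*=N_1+M$ satisfies
\begin{equation}
N_*-N=\widetilde S-S+Q+O(1),\qquad
Q(t)=\sup_{t_1\le s\le t}\big[\widetilde S(s)-\widetilde S(t)-A(t)+A(s)\big].
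\label{eq:Q}
\end{equation}
Here $Q\ge0$ has the form of the workload of a queue~\cite{Lindley}. Only
$t-s=O(1/\delta)$ matters in the supremum, and $Q=O(\ln t)$. In particular
$N_*=N_0+O(\ln t)$.

To separate the levels, go through the added ones in increasing order. Move each to the
right by the least amount that puts it at least $e^{-2\ln^2t}$ beyond the previous one and
at least that far from $\kappa\Sigma_0$. A unit interval contains $O(\ln t)$ levels, so the
displacement is $O(e^{-2\ln^2t}\ln t)$. After reflection in $0$, Proposition~\ref{pr:inv}
gives a model in $\mathcal C_\alpha$ with these levels. The displacements change $D_n$ by
$o(1)$, so we ignore them when estimating moments.

We next pass from counting functions to $D_n$. Exactly $|N_*(t)-N(t)|$ indices have $t$
between $E_n$ and $\gamma_n$. For these indices, the number of further levels between $E_n$
and $t$ takes the values $0,1,\dots,|N_*-N|-1$. By Eq.~\eqref{eq:N0}, that number is at
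least $|t-E_n|/\tau'-C$, where $\tau'\sim\kappa\tau$. For $p\ge2$, use
$\sum_{j<n}pj^{p-1}\le n^p$ and integrate over $t$:
\[
\int|N_*-N|^pdt\ \ge\ \tau'\sum_{T<\gamma_n\le2T}
\big(|E_n-\gamma_n|/\tau'-C\big)_+^p .
\]
The integral may be restricted to an $O(1)$ neighborhood of $[T,2T]$, because
$E_n-\gamma_n=O(1)$. Let $\|\cdot\|_p$ be the norm for the uniform probability measure on
$[T,2T]$. We conclude that
\begin{equation}
\langle|D_n|^p\rangle_T^{1/p}\le(\kappa+o(1))\big(\|N_*-N\|_p+C\big).
\label{eq:conv}
\end{equation}

\subsection{Proof of Theorem~\ref{th:match}}

Take $\widetilde N=N$ and $\widetilde S=S$. For a given large ordinate $\gamma$, the set of
$\kappa\in(1,1+\alpha)$ with $\mathrm{dist}(\gamma,\kappa\Sigma_0)<\gamma^{-2}$ has measure
$O(\gamma^{-2}\ln\gamma)$. This is summable over $\gamma$. By the Borel--Cantelli lemma, we
can choose $\kappa$ with $\delta>\delta_0$ and
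$\mathrm{dist}(\gamma,\kappa\Sigma_0)\ge\gamma^{-2}$ for all large $\gamma$.

Suppose that $M$ jumps by $k$ at a large $t$. Then $t$ is an ordinate of multiplicity at
least $k$, and $N_*(t)=N(t)$. The $k$ new levels have the indices $N(t)-k<n\le N(t)$, and
$\gamma_n=t$ for each of them. The separation step does not change these indices. Since
$M=A+O(\ln t)\sim\delta N$, part (b) follows.

For (a), group the added levels in $(T,2T]$ into maximal chains with consecutive distances
at most $1/T$. The first level of each chain is not moved, apart from possibly the first
chain. Each chain is shorter than $\tau$. Hence the sum of the squared sizes of the chains
is at most
\[
\frac1\tau\int_{T-1}^{2T}[N(t+2\tau)-N(t)]^2dt=O(T/\tau),
\]
by Eq.~\eqref{eq:FT}. The sizes themselves sum to $(\delta+o(1))T/\tau$. By the
Cauchy--Schwarz inequality there are at least $c\delta^2T/\tau$ chains. This proves (a).

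For (c), the monotonicity of $N$ gives $S(s)\le S(t-k\tau)+2$ when
$t-(k+1)\tau\le s\le t-k\tau$. So
\[
Q(t)\le2+\max_{0\le k\le C/(\delta\tau)}\big[S(t-k\tau)-S(t)-k\delta/2\big].
\]
We use the inequality $(Z-c)_+^p\le|Z|^{p+2}/c^2$ and Eq.~\eqref{eq:FT}. Shifts of length
$1$ or more are split into $O(1/\delta)$ shorter ones. For even $p$ this gives
\[
\|(Q-2)_+\|_p^p\le C_{p,\delta}\sum_{k\ge1}k^{-2}\ln^{p/2+1}(k+2)<\infty .
\]
Equations~\eqref{eq:Q} and \eqref{eq:conv} now give (c). \qed

\subsection{The upper bound in Theorem~\ref{th:sharp}}

Let $\alpha$ be small, $\kappa=1+\alpha/2$ and $L=\delta^{-1}\ln(1/\delta)$. For
$2^j\le t<2^{j+1}$, put $h=2\pi L/\ln2^j$ and
\[
\widetilde S(t)=\frac1h\int_0^hS(t+v)\,dv,\qquad\widetilde N=\Nb+\widetilde S .
\]
We may treat $h$ as constant. Indeed, $[T,2T]$ consists of at most two dyadic pieces, and
all our functions are $O(\ln T)$. Pieces shorter than $2T^{2/3}$ and bounded neighborhoods
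of the breakpoints are therefore negligible.

For $v,v'$ independent and uniform in $[0,h]$,
\[
(\widetilde S-S)^2(t)=\mathbb E\,[S(t+v)-S(t)]^2-\tfrac12\mathbb E\,[S(t+v)-S(t+v')]^2 .
\]
Equation~\eqref{eq:FT} then gives
$\|\widetilde S-S\|_2^2=(2\pi^2)^{-1}\ln L+O(\sqrt{\ln L})$.

To bound $Q$, put $\Delta(v)=S(v+h)-S(v)=h\widetilde S'(v)$ and $c=\delta L/2$. Then
$hA'\ge c$. The range $t-h\le s\le t$ contributes to $Q$ at most
$h^{-1}\int_{t-h}^t(|\Delta|-c)_+$. For $k\ge1$, the range $kh\le t-s\le(k+1)h$ contributes
at most $(Z_k-kc)_+$, where
\[
Z_k=\widetilde S(t-kh)-\widetilde S(t)+\frac1h\int_{t-(k+1)h}^{t-kh}|\Delta(v)|\,dv .
\]
For $kh<1$, Eq.~\eqref{eq:FT} gives $\|Z_k\|_4^4\le C\ln^2(kL)$, and also
$\|\Delta\|_4^4\le C\ln^2L$. For $1\le kh\le C/\delta$, the bound holds with a constant
depending on $\delta$, so these $k$ contribute $o(1)$ to the next sum as $T\to\infty$. Thus
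\[
\|Q\|_2^2\le C\sum_{k\ge1}\frac{\ln^2(kL)}{k^2c^2}+o(1)\le C,
\]
uniformly for small $\alpha$. Since $\ln L\sim\ln(1/\alpha)$ and $\kappa\to1$,
Eqs.~\eqref{eq:Q} and \eqref{eq:conv} give the upper bound in Eq.~\eqref{eq:law}. \qed

\section{Lower bound for all deformations}

Now fix any model in $\mathcal C_\alpha$, with $\alpha<\frac12$ and any $\theta$. We first
show that its level count can hardly fall behind a fraction $1-\alpha$ of the mean.

\begin{lemma}\label{le:rigid}
There is a set $\mathcal G\subset[T/2,3T]$, whose complement in this interval has measure
$o(T)$, with the following property. If $t<t'$ lie in $\mathcal G$, then $(t,t')$ contains
at least $(1-\alpha)(t'-t)/\tau-C$ eigenvalues. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Put $U=(1-\alpha)\ln T+1$ and $\eta=q-q_0$. On $[0,U]$ we have $q_0=O(T^{1-\alpha})$ and
$\int_0^U\eta^2=O(T^{1-\alpha^2})$. For $E\asymp T$ define
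\[
k=\sqrt{E^2-4q_0^2},\qquad\tanh\beta=\frac{2q_0}E,\qquad
\Phi(u,E)=\int_0^u\Big(k-\frac{4q_0\eta}k\Big).
\]
Using the Pauli matrices, substitute $(a,b)^{\mathsf T}=e^{-\beta\sigma_2/2}e^{i\Phi\sigma_3/2}Z$
in Eq.~\eqref{eq:D}. The result is
\[
Z'=\mathsf VZ,\qquad\mathsf V=\begin{pmatrix}0&\overline V\\V&0\end{pmatrix},\qquad
V=\Big(\frac Ek\,\eta+\frac i2\beta'\Big)e^{i\Phi},
\]
and $\int_0^U|\beta'|=O(T^{-\alpha})$.

For $u-v\ge1/T$, the Cauchy--Schwarz inequality gives $\int_v^u|\eta|\le CT(u-v)$. Hence
the first $E$-derivative of $\Phi(u,E)-\Phi(v,E)$ is $(1+o(1))(u-v)$. Its $j$-th derivative
is $O(T^{1-j}(u-v))$. On the left of the next inequality, insert a smooth cutoff in $E/T$
and expand the square. Two integrations by parts in $E$ bound the resulting kernel by
$CT(1+T|u-v|)^{-2}$. Schur's test then gives, for every interval $I\subset[0,U]$,
\begin{equation}
\int_{T/2}^{3T}\Big|\int_I\frac Ek\,\eta\,e^{i\Phi}du\Big|^2dE\le C\int_I\eta^2 .
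\label{eq:planch}
\end{equation}

We now use a dyadic decomposition, as in the work of Christ and Kiselev~\cite{CK}. Bisect
$[0,U]$ repeatedly with respect to the measure $(1+\eta^2)du$, down to the level $j_*$ with
$2^{j_*}\asymp T^2$. Let $\mathsf T_I$ be the transfer matrix of $Z$ across $I$. Summing
over the intervals of level $j$, put
\[
g_j^2=\sum_I\Big|\int_IV\Big|^2,\qquad
r_j=\sum_I\Big\|\mathsf T_I-1-\int_I\mathsf V\Big\| .
\]
By Eq.~\eqref{eq:planch}, $\int g_j^2dE=O(T^{1-\alpha^2})$. Let $\mathcal G$ be the set
where $\sum_{j\le j_*}g_j^2\le T^{-\alpha^2/2}$. Its complement has measure $o(T)$.

At the finest level, $r_{j_*}\le C\sum_I(\int_I|V|)^2=O(U/T+T^{-2\alpha})$. If $I_\pm$ are
the two halves of $I$, then
\[
\mathsf T_I-1=(\mathsf T_{I_+}-1)+(\mathsf T_{I_-}-1)+(\mathsf T_{I_+}-1)(\mathsf T_{I_-}-1).
\]
This gives $r_j\le r_{j+1}+g_{j+1}^2+r_{j+1}^2$. On $\mathcal G$, therefore, all
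$r_j=O(T^{-\alpha^2/2})$ and all $\mathsf T_I=1+O(T^{-\alpha^2/4})$.

Any interval $[0,u]$ is a union of $O(\ln T)$ dyadic intervals and a part of a finest one.
So $Z(u)=Z(0)+o(|Z(0)|)$ uniformly in $u$. For the solution that obeys the boundary
condition, the continuous phase $\varphi=\arg(a/b)$ therefore satisfies
$\varphi(U,E)=\Phi(U,E)-\theta+o(1)$ on $\mathcal G$.

The eigenvalues are the solutions of $\varphi(U,E)+\arg f(U,E)\in2\pi\mathbb Z$. Since the
spectrum is discrete, $f(U,\cdot)$ is a meromorphic inner function, so its argument is
nondecreasing. Finally, $\partial_E\Phi(U,E)\ge U-1=2\pi(1-\alpha)/\tau$. The lemma
follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:sharp}}

Put $J=\ln(1/\alpha)$, $L=1/(\alpha J)$, $m=\lceil\sqrt J\rceil$ and
$d_n=(E_n-\gamma_n)/\tau$. Note that $d_n=(1+O(1/\ln T))D_n$. Below, $o(1)$ refers to
$T\to\infty$ followed by $\alpha\to0$. The second limit is uniform in the model.

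Call an index with $T<\gamma_n\le2T$ \emph{usable} if $|d_n|\le J$ and $\mathcal G$ meets
both $(E_n-\tau,E_n)$ and $(E_n,E_n+\tau)$. Put $W_n=n-(1-\alpha)E_n/\tau$. By
Lemma~\ref{le:rigid}, $W_{n'}\ge W_n-C$ for usable $n<n'$. By the Riemann--von Mangoldt
formula, the usable $W_n$ lie in an interval of length $2\alpha T/\tau$. Their running
maximum $W_n^*$, extended constantly over the other indices, is thus nondecreasing with
total increase at most $2\alpha T/\tau$. For usable $n$ it equals $W_n+O(1)$.

Choose $t_0$ uniformly in $[T,2T-1]$. The increase of $W^*_{N(t)}$ over
$[t_0,t_0+2L\tau]$ has mean $O(\alpha L)=o(1)$. So with probability $1-o(1)$ it is at most
$1$. Also with probability $1-o(1)$, the complement of $\mathcal G$ has measure less than
$\tau$ within distance $4L\tau$ of $t_0$. On these two events, every $n$ with
$t_0<\gamma_n\le t_0+2L\tau$ and $|d_n|\le J$ is usable and satisfies
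\begin{equation}
d_n=n-\gamma_n/\tau+c(t_0)+O(1),\qquad c(t_0)=\alpha t_0/\tau-W^*_{N(t_0)} .
\label{eq:dn}
\end{equation}

Next choose $t$ and $t'$ independently and uniformly in $[t_0,t_0+L\tau]$. Put
$X=N(t)-t/\tau+c(t_0)$, and define $X'$ in the same way from $t'$. Given $t_0$, these two
variables are independent and identically distributed. Moreover $X-X'=S(t)-S(t')+o(1)$.
Since $\ln L\sim J$, Eq.~\eqref{eq:FT} and the method of moments give
\begin{equation}
(X-X')/\sqrt J\ \longrightarrow\ \mathcal N(0,\pi^{-2})\quad\text{in distribution.}
\label{eq:clt}
\end{equation}

By the fourth moment in Eq.~\eqref{eq:FT}, we have $|N(t+k\tau)-N(t)-k|\le\sqrt m$ for all
$1\le k\le m$, except with probability $O(m^{-1}\ln^2m)$. Let $\mathcal E$ be the
intersection of this event with the two above. On $\mathcal E$, choose $n$ uniformly among
the indices with $t<\gamma_n\le t+m\tau$. Then $n-\gamma_n/\tau=N(t)-t/\tau+O(\sqrt m)$,
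and Eq.~\eqref{eq:dn} gives
\begin{equation}
|d_n|\ge\min(|X|,J)-CJ^{1/4}.
\label{eq:low}
\end{equation}
Each index is chosen with probability at most $(1+o(1))\tau/T$. So for a nonnegative
function of $n$, the average $\langle\cdot\rangle_T$ is at least $1-o(1)$ times its
expectation on $\mathcal E$.

Suppose that $\mathbb P(|X|>J)$ stays away from zero along some sequence. Then
Eq.~\eqref{eq:low} gives $\langle d_n^2\rangle_T\ge cJ^2$, which is more than we need.
Otherwise, let $\widehat X$ equal $X$ on $\mathcal E\cap\{|X|\le J\}$ and $0$ elsewhere,
and define $\widehat X'$ likewise from $t'$. Conditional independence, Eq.~\eqref{eq:clt}
and Fatou's lemma give
\[
\mathbb E\widehat X^2\ge\tfrac12\,\mathbb E(\widehat X-\widehat X')^2
\ge(1-o(1))\frac J{2\pi^2}.
\]
Together with Eq.~\eqref{eq:low}, this is the lower bound in Eq.~\eqref{eq:law}.

Finally, for any fixed $C'$, conditional independence and Eq.~\eqref{eq:clt} give
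\[
\mathbb P\big(|X|\le C'J^{1/4}\big)^2\le\mathbb P\big(|X-X'|\le2C'J^{1/4}\big)=o(1).
\]
By Eq.~\eqref{eq:low}, a proportion $1-o(1)$ of the indices have $|d_n|>J^{1/4}$. For a
model that lies in every $\mathcal C_\alpha$, letting $\alpha\to0$ gives the last statement
of the theorem. \qed

\section{Discussion}

The unbounded scatter in the comparison of Ref.~\cite{HJKP} survives every deformation of
root-mean-square size $x^{-1/2+o(1)}$. A deformation of size $x^{-1/2+\epsilon}$ can remove
it. The rate $1/\ln n$ then holds in every moment for the full difference $E_n-\gamma_n$,
and a positive proportion of the levels are exact. Taking $\alpha$ just below $1$, we still
have $\ell\to\ell_p$ in mean square, while any proportion below one half of the levels agree
with the zeros more closely than any power of $1/n$.

Equation~\eqref{eq:law} has a simple interpretation. A model in $\mathcal C_\alpha$ can
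follow $S(t)$ on scales longer than about $1/\alpha$ mean spacings, but not on shorter
scales. The shorter scales carry the variance $(2\pi^2)^{-1}\ln(1/\alpha)$, which replaces
Selberg's $(2\pi^2)^{-1}\ln\ln T$.

Our $\ell$ is built from the zeros by inverse spectral theory, so the results say nothing
about the truth of the Riemann Hypothesis. We control $\ell-\ell_p$ in mean square, and we
do not show that $\ell$ is positive. It also remains open whether the proportion
$\alpha/(1+\alpha)$ is optimal.

\begin{thebibliography}{99}
\bibitem{BK} M. V. Berry and J. P. Keating, \emph{$H=xp$ and the Riemann zeros}, in
\emph{Supersymmetry and Trace Formulae: Chaos and Disorder} (Plenum, New York, 1999).
\bibitem{SR} G. Sierra and J. Rodr\'iguez-Laguna, \emph{$H=xp$ model revisited and the
Riemann zeros}, Phys. Rev. Lett. \textbf{106}, 200201 (2011).
\bibitem{HJKP} M.-R. Hwang, E. Jung, M. Kim, and D. Park, \emph{Eigenvalue-by-eigenvalue
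comparison of a Sierra--Rodr\'iguez-Laguna-type spectrum with the Riemann zeros},
arXiv:2609.23353.
\bibitem{Selberg} A. Selberg, \emph{Contributions to the theory of the Riemann
zeta-function}, Arch. Math. Naturvid. \textbf{48}, 89 (1946).
\bibitem{BK2011} M. V. Berry and J. P. Keating, \emph{A compact hamiltonian with the same
asymptotic mean spectral density as the Riemann zeros}, J. Phys. A \textbf{44}, 285203
(2011).
\bibitem{WS} H. Wu and D. W. L. Sprung, \emph{Riemann zeros and a fractal potential},
Phys. Rev. E \textbf{48}, 2595 (1993).
\bibitem{Sierra12} G. Sierra, \emph{General covariant $xp$ models and the Riemann zeros},
J. Phys. A \textbf{45}, 055209 (2012).
\bibitem{Sierra14} G. Sierra, \emph{The Riemann zeros as energy levels of a Dirac fermion
in a potential built from the prime numbers in Rindler spacetime}, J. Phys. A \textbf{47},
325204 (2014).
\bibitem{Lagarias} J. C. Lagarias, \emph{The Schr\"odinger operator with Morse potential on
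the right half line}, Commun. Number Theory Phys. \textbf{3}, 323 (2009).
\bibitem{Rahm} R. Rahm, \emph{Weyl asymptotics for perturbations of Morse potential and
connections to the Riemann zeta function}, arXiv:1811.04915.
\bibitem{Laugesen} R. S. Laugesen, \emph{Riemann zeta zeros as 1-d Dirac eigenvalues},
arXiv:2612.37040.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd
ed. (Oxford University Press, 1986).
\bibitem{Fujii} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer.
Math. Soc. \textbf{196}, 225 (1974).
\bibitem{Tsang} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function},
Acta Arith. \textbf{46}, 369 (1986).
\bibitem{LS} B. M. Levitan and I. S. Sargsjan, \emph{Sturm--Liouville and Dirac Operators}
(Kluwer, Dordrecht, 1991).
\bibitem{Denisov} S. A. Denisov, \emph{Continuous analogs of polynomials orthogonal on the
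unit circle and Krein systems}, Int. Math. Res. Surv. \textbf{2006}, 54517;
arXiv:0908.4049.
\bibitem{Alpay} D. Alpay, I. Gohberg, M. A. Kaashoek, L. Lerer, and A. L. Sakhnovich,
\emph{Krein systems and canonical systems on a finite interval: accelerants with a jump
discontinuity at the origin and continuous potentials}, arXiv:0912.4444.
\bibitem{GS} F. Gesztesy and B. Simon, \emph{The xi function}, Acta Math. \textbf{176}, 49
(1996).
\bibitem{Remling} C. Remling, \emph{Reflectionless Dirac operators and matrix valued Krein
functions}, arXiv:2412.01599.
\bibitem{RZ} C. Remling and J. Zeng, \emph{Reflectionless Dirac operators and canonical
systems}, arXiv:2410.20218.
\bibitem{Levinson} N. Levinson, \emph{The inverse Sturm--Liouville problem}, Mat. Tidsskr.
B, 25 (1949).
\bibitem{Lindley} D. V. Lindley, \emph{The theory of queues with a single server}, Proc.
Cambridge Philos. Soc. \textbf{48}, 277 (1952).
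\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179}, 409 (2001).
\end{thebibliography}
\end{document}
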